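\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\sco}{\mathop{\rm sco}\nolimits}
\newcommand{\wsco}{\mathop{\rm wsco}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent {\LARGE\bf
Meta-singular modules via Lagrangian coordinates\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{0.92\textwidth}{\small
A short proof is given of the theorem of Boyko, Kunzinger and Popovych
on the form of differential functions that possess meta-singular modules of vector fields.
The jet coordinates in this theorem are shown to be the Taylor coefficients of the dependent variable in Lagrangian coordinates.
Each forbidden argument of a differential function is then excluded, independently of the others,
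by comparing two ansatzes that are affine in the new unknown function.
Involutive and non-involutive modules are treated simultaneously.
The counterpart of the theorem for differential equations is derived by the same argument.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In the nonclassical method, which goes back to Bluman and Cole~\cite{BC},
one looks for modules of vector fields whose ansatzes reduce a given differential equation;
see~\cite{ZTP} for a precise formulation.
Sometimes finding such modules is as hard as solving the equation itself.
This happens, for instance, for every $(1{+}1)$-dimensional evolution equation~\cite{ZL}.
Kunzinger and Popovych~\cite{KP} traced this no-go phenomenon to singular vector fields,
whose invariant surface conditions lower the order of the equation.
Their approach has been applied, among others, to telegraph equations~\cite{HZ} and to the Burgers equation~\cite{PP}.

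Boyko, Kunzinger and Popovych~\cite{BKP} developed the theory for any number of independent variables.
Their main structural result \cite[Theorem~19]{BKP} gives the general form, up to point transformations,
of a differential function with a meta-singular module.
The only proof we know of is the original one, which follows the scheme used in~\cite{KP} for two independent variables.
After three preparatory propositions, it restricts the differential function by a submodule depending on a general function~$\Phi$
and determines which derivatives of~$\Phi$ remain free at a given jet.
It then runs a descending induction on the order,
each step of which involves a chain-rule expansion and a splitting with respect to the free derivatives.

The proof below needs no induction on the order and no analysis of the derivatives of~$\Phi$.
Its idea is seen in the case of the module $\langle\p_t,\p_u\rangle$ in the space of $(t,y,u)$.
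Every ansatz
\[
u=g(t,y)+w(t)\varphi(y),\quad w(0)\ne0,
\]
is associated with a submodule.
If all submodules have singularity co-order at most~$k$ for a differential function~$L$,
then the value of~$L$ at $t=y=0$ does not change when $\varepsilon w(t)y^b$ with $b>k$ is added to~$g$.
Comparing $w=1$ with $w=1+t^a$ shows that $L$ does not depend on $\p_t^a\p_y^bu$.
In Lagrangian coordinates the same reasoning applies to non-involutive modules.

Section~\ref{SecModules} contains the definitions and the reduction of a module to a normal form,
where one identity of exterior algebra replaces the case analysis and commutator computation of \cite[Proposition~14]{BKP}.
The test submodules are constructed in Section~\ref{SecLagrange}, and the theorem is proved in Section~\ref{SecFunctions}.
In Section~\ref{SecEquations} we deduce its version for differential equations, \cite[Theorem~31]{BKP}.

No result of~\cite{BKP,KP} is assumed, but we borrow several elementary steps from these papers and prove them again:
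the normalization of two-dimensional modules, the identity~\eqref{EqOmegaOnQ},
the idea of reaching exceptional submodules by a limit, and the use of Hadamard's lemma for equations.
Lagrangian coordinates are a classical tool of continuum mechanics; see, e.g.,~\cite{DKM} for their use in symmetry analysis.
The curvature form of a distribution, which appears in Lemma~\ref{LemNormalForm}, is classical as well.

\section{Singular and meta-singular modules}\label{SecModules}

We consider independent variables $x=(x_1,\dots,x_n)$ and one dependent variable~$u$, and fix~$p$ with $0<p<n$.
The ranges of the indices~$s$ and~$\iota$ are $1,\dots,p$ and $p+1,\dots,n$, respectively, and repeated indices are summed over.
Accordingly, we split $x=(\check x,\hat x)$ and, for multi-indices, $\alpha=(\check\alpha,\hat\alpha)$.
We write $\p_i=\p/\p x_i$, and $D_i$ is the corresponding total derivative.
A differential function is a smooth function on an open subset of a jet space~$\mathrm J^r$
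with coordinates $x$ and $u_\alpha$, $|\alpha|\leqslant r$; see~\cite{Olver}.
Functions of~$x$ alone have order~$-\infty$.

As in~\cite{BKP}, the setting is smooth and local.
A module is the span, over the functions of~$(x,u)$, of pointwise independent vector fields.
Its submodules may be defined on smaller open sets,
and representations of functions are required to hold near each point.
A two-dimensional module is studied on a neighborhood where it is either involutive or nowhere involutive.
This assumption is implicit in~\cite{BKP}, and the points with such a neighborhood form an open dense set.
For the remaining points see Remark~\ref{RemTypeChange}.

Call a $p$-dimensional module~$Q$ \emph{admissible} if it is involutive and satisfies the rank condition,
i.e., it contains~$\p_u$ at no point.
After renumbering the~$x_i$, it has a basis $\p_s+\xi^{s\iota}\p_\iota+\eta^s\p_u$.
Let $\mathcal Q_{(r)}\subset\mathrm J^r$ be defined by the equations
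\[
D^\alpha(u_s+\xi^{s\iota}u_\iota-\eta^s)=0,\quad |\alpha|<r.
\]
They express each~$u_\alpha$ in terms of~$x$ and the \emph{parametric} derivatives $u_{(0,\hat\gamma)}$ with $|\hat\gamma|\leqslant|\alpha|$.
The parametric derivatives can be prescribed freely,
because the leaves of~$Q$ through any graph over a slice $\check x={\rm const}$
sweep out a $Q$-invariant graph, i.e., a graph tangent to~$Q$.
Thus $\mathcal Q_{(r)}$ consists of the $r$-jets of $Q$-invariant graphs,
and $x$ and the parametric derivatives are coordinates on it.

Let $L$ be a differential function of order $r>0$.
The following notions are due to~\cite{BKP,KP}.

\begin{definition}\label{DefMetaSingular}
The \emph{singularity co-order} $\sco_LQ$ of an admissible module~$Q$
is the least order of a differential function~$\tilde L$ that agrees with~$L$ on~$\mathcal Q_{(r)}$.
For a $(p{+}1)$-dimensional module~$M$, the co-order $\sco_LM$ is the maximum of $\sco_LQ$ over the admissible submodules~$Q$ of~$M$.
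The module~$M$ is \emph{meta-singular} for~$L$ if $\sco_LM<r$
and its admissible submodules include a family parameterized by an arbitrary function of all $n+1$ variables $(x,u)$.
\end{definition}

Eliminating the non-parametric derivatives does not raise the order.
Hence $\sco_LQ=\ord\hat L$, where $\hat L$ is the restriction of~$L$ to~$\mathcal Q_{(r)}$ written in the above coordinates.

Given a function $\Phi(x,u)$ such that ${\rm d}\Phi|_M$ vanishes nowhere, put
\[
Q^\Phi=\{V\in M\mid V\Phi=0\}.
\]
This $p$-dimensional submodule is involutive whenever $M$ is involutive or $p=1$.
Every involutive $p$-dimensional submodule of~$M$ is locally of this form.
Indeed, by the Frobenius theorem the differentials of its invariants span its annihilator,
so one of them does not vanish on~$M$.

From the presence of a parameterized family in Definition~\ref{DefMetaSingular} we need only the following consequence,
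on which the proof of \cite[Proposition~14]{BKP} also rests.
\begin{itemize}
\item[(F)] On no open set does a nonvanishing vector field belong to all admissible submodules of~$M$.
\end{itemize}
If such a field existed, then after straightening it
all the functions~$\Phi$ defining these submodules would depend on the same $n$ variables only.

\begin{lemma}\label{LemNormalForm}
A $(p{+}1)$-dimensional module~$M$ with property {\rm(F)} takes, in suitable local coordinates, the form
\begin{equation}\label{EqNormalForm}
M=\langle X_1,\dots,X_p,\p_u\rangle,\quad X_s=\p_s+\xi^\iota(x,u)\p_\iota,
\end{equation}
where either {\rm(a)} all $\xi^\iota$ vanish, or {\rm(b)} $p=1$ and $\xi^2=u$.
The field~$\p_u$ can be taken transversal to any prescribed tangent hyperplane that does not contain~$M$.
\end{lemma}

\begin{proof}
Suppose that $p\geqslant2$ and $M$ is not involutive.
Near some point there is then a one-form~$\sigma$ annihilating~$M$
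for which the two-form $b(Y,Z)=\sigma([Y,Z])$ on~$M$ does not vanish.
Choose independent $Y_0,Y_1,Y_2\in M$ with $b(Y_0,Y_1)\ne0$ and put
\[
V=b(Y_1,Y_2)Y_0+b(Y_2,Y_0)Y_1+b(Y_0,Y_1)Y_2\ne0.
\]
If $Q^\Phi$ is involutive, then $b$ vanishes on the kernel of ${\rm d}\Phi|_M$, that is, ${\rm d}\Phi\wedge b=0$ on~$M$.
Evaluating this form on $(Y_0,Y_1,Y_2)$ gives $V\Phi=0$.
So $V$ lies in every admissible submodule, contrary to~(F).
Therefore $M$ is involutive or $p=1$.

If $M$ is involutive, it is spanned by $p+1$ coordinate vector fields by the Frobenius theorem.
We name a transversal one~$\p_u$ and obtain~(a).
Otherwise $p=1$, and we straighten a transversal field from~$M$ to~$\p_u$.
After renumbering the~$x_i$, the second basis field can be chosen as $X_1=\p_1+\xi^\iota\p_\iota$.
Since $[\p_u,X_1]=\xi^\iota_u\p_\iota\ne0$, we may assume $\xi^2_u\ne0$.
Taking $\xi^2$ as the new dependent variable gives~(b).
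\end{proof}

From now on $(x,u)$ are coordinates in which $M$ has the form~\eqref{EqNormalForm},
and the original coordinates are denoted by $(x^*,u^*)$.
Admissibility and co-orders always refer to the original coordinates.
Call a jet of a hypersurface \emph{common} if it is the jet of a graph in both coordinate systems.
The common jets form an open dense subset of the domain of~$L$,
and this subset is the domain of the transformed function, which we also denote by~$L$.
Point transformations preserve the invariance of hypersurfaces and their order of contact.
Hence, for $k\geqslant0$, the inequality $\sco_LQ\leqslant k$ can be tested near a common jet in either system.
The rank condition and the value $\sco_LQ=-\infty$ do depend on the coordinates, and we will treat them explicitly.

\section{Lagrangian coordinates and test submodules}\label{SecLagrange}

With the module~\eqref{EqNormalForm} we associate the operators $\mathcal D_s=D_s+\xi^\iota D_\iota$ and the differential functions
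\begin{equation}\label{EqOmega}
\omega_\alpha=D_{p+1}^{\alpha_{p+1}}\cdots D_n^{\alpha_n}\,\mathcal D_1^{\alpha_1}\cdots\mathcal D_p^{\alpha_p}u.
\end{equation}
In case~(a), $\omega_\alpha=u_\alpha$.
In case~(b), the difference $\omega_\alpha-u_\alpha$ involves only~$x$ and those~$u_\gamma$
for which $|\gamma|<|\alpha|$, or $|\gamma|=|\alpha|$ and $\gamma_1<\alpha_1$.
So for every~$l\geqslant0$ the functions $x$ and~$\omega_\alpha$, $|\alpha|\leqslant l$, are coordinates on~$\mathrm J^l$.

Translations of~$x$ preserve the form~\eqref{EqNormalForm}, so we may assume that $x=0$ at the point under study.
Let $t\in\mathbb R^p$, $y\in\mathbb R^{n-p}$ and $\xi=(\xi^{p+1},\dots,\xi^n)$.
To a function $g(t,y)$ defined near the origin we assign the hypersurface
\begin{equation}\label{EqGamma}
\Gamma_g\colon\ \ \check x=t,\ \ \hat x=h(t,y),\ \ u=g(t,y),
\qquad h_{t_s}=\xi(t,h,g),\ \ h(0,y)=y.
\end{equation}
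In case~(a) we simply have $h=y$.
In case~(b) the function~$h$ solves an initial value problem for ordinary differential equations in which $y$ is a parameter.
The map $(t,y)\mapsto(t,h)$ is invertible near the origin, and thus $\Gamma_g$ is a graph over~$x$.
The parameters $(t,y)$ are Lagrangian coordinates on it for the velocity field~$\xi$.
Let $j(g)$ denote the $r$-jet of~$\Gamma_g$ at $(t,y)=0$.

\begin{lemma}\label{LemLagrange}
1) The jet $j(g)$ has the coordinates $x=0$, $\omega_\alpha=\p_t^{\check\alpha}\p_y^{\hat\alpha}g(0)$.
In particular, every jet over $x=0$ equals $j(g)$ for a polynomial~$g$.

2) For any~$g$ and any $w=w(t)$ with $w(0)\ne0$,
there is an involutive $p$-dimensional submodule $Q^{g,w}$ of~$M$ near the point $(0,g(0))$
such that $\Gamma_{g+\varepsilon w\varphi}$ is $Q^{g,w}$-invariant for each $\varphi=\varphi(y)$ and all small~$\varepsilon$.
If the jet $j(g)$ is common, then $Q^{g,w}$ is admissible.
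\end{lemma}

\begin{proof}
1) Evaluate differential functions on~$\Gamma_g$ and regard the results as functions of $(t,y)$.
By~\eqref{EqGamma}, $\mathcal D_s$ then acts as~$\p_{t_s}$.
On the slice $t=0$ we have $\hat x=y$, and so $D_{p+1},\dots,D_n$ act there as the derivatives with respect to~$y$.
Now apply~\eqref{EqOmega}.

2) Let $h(t,y,c)$ be the function~$h$ corresponding to $g+cw$, where $c$ is a constant.
At the origin, the map $(t,y,c)\mapsto(t,h,g+cw)$ has a triangular Jacobian matrix with diagonal $(1,\dots,1,w(0))$.
Thus $(t,y,c)$ are local coordinates in the space of $(x,u)$.
The coordinate vector fields
\[
\p_{t_s}=X_s+(g+cw)_{t_s}\p_u
\]
commute and belong to~$M$. Let $Q^{g,w}$ be their span.
The hypersurface $c=\varepsilon\varphi(y)$ is tangent to them,
and it coincides with $\Gamma_{g+\varepsilon w\varphi}$ since $y$ is only a parameter in the equations for~$h$.
If $j(g)$ is common, then $\p_{u^*}$ is transversal to~$\Gamma_g$ at $(0,g(0))$,
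and so $Q^{g,w}$ satisfies the rank condition near this point.
\end{proof}

\section{Differential functions with meta-singular modules}\label{SecFunctions}

Put $\Omega_{r,k,p}=(\omega_\alpha,\ |\alpha|\leqslant r,\ |\hat\alpha|\leqslant k)$.

\begin{theorem}[{\cite[Theorem~19]{BKP}}]\label{ThmFunctions}
Let $L$ be a differential function of order $r>0$, and let $0\leqslant k<r$ and $0<p<n$.
The following statements are equivalent.

1) There is a $(p{+}1)$-dimensional meta-singular module for~$L$ of co-order~$k$.

2) A point transformation brings~$L$ to the form $L=\bar L(x,\Omega_{r,k,p})$,
where at least one~$\omega_\alpha$ with $|\hat\alpha|=k$ is an essential argument of~$\bar L$,
and either $\omega_\alpha=u_\alpha$, or $p=1$ and
\[
\omega_\alpha=D_2^{\alpha_2}\cdots D_n^{\alpha_n}(D_1+uD_2+\xi^3D_3+\dots+\xi^nD_n)^{\alpha_1}u
\]
with smooth functions $\xi^3$, \dots, $\xi^n$ of $(x,u)$.
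\end{theorem}

\begin{proof}
By Lemma~\ref{LemNormalForm}, any meta-singular module can be written in the form~\eqref{EqNormalForm}.
On the other hand, any module of this form contains the family of admissible submodules~$Q^\Phi$,
where $\Phi$ is arbitrary apart from the inequalities $\Phi_u\ne0$ and $\Phi_{u^*}\ne0$.
Both implications therefore follow from the formula
\begin{equation}\label{EqMain}
\sco_LM=\kappa,\quad\mbox{where}\quad \kappa:=\max\big\{|\hat\beta|\ \big|\ L_{\omega_\beta}\not\equiv0\big\},
\end{equation}
for the module~\eqref{EqNormalForm}. We prove it in three steps.

Fix an arbitrary common jet~$z$ in the domain of~$L$, translate it to $x=0$ and write $z=j(g)$.
For a function $v(t,y)$, Lemma~\ref{LemLagrange} gives
\[
\ell(v):=\frac{\rm d}{{\rm d}\varepsilon}\Big|_{\varepsilon=0}L\big(j(g+\varepsilon v)\big)
=\sum_{|\alpha|\leqslant r}L_{\omega_\alpha}(z)\,\p_t^{\check\alpha}\p_y^{\hat\alpha}v(0).
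\]
So $\ell$ is linear, and $\ell(t^{\check\beta}y^{\hat\beta})=\beta!\,L_{\omega_\beta}(z)$ for $|\beta|\leqslant r$.

\medskip\noindent
\emph{Step 1. If $\sco_LM\leqslant l$ with $l\geqslant0$, then $\kappa\leqslant l$.}
Let $|\hat\beta|>l$ and $w(0)\ne0$.
By Lemma~\ref{LemLagrange}, the jets $j(g+\varepsilon wy^{\hat\beta})$ lie in~$\mathcal Q^{g,w}_{(r)}$
and all have the same projection to~$\mathrm J^l$.
Since $\sco_LQ^{g,w}\leqslant l$, the function~$L$ is constant on them, and so $\ell(wy^{\hat\beta})=0$.
Take $w=1+t^{\check\beta}$ and $w=1$ and subtract. The result is $L_{\omega_\beta}(z)=0$.

\medskip\noindent
\emph{Step 2. $\sco_LM\ne-\infty$.}
Otherwise $L$ agrees on~$\mathcal Q^{g,w}_{(r)}$, near~$z$, with a function $\tilde L(x^*)$.
This function does not depend on~$w$, because it is the value of~$L$ on~$\Gamma_g$, which is a graph over~$x^*$.
For $\check\beta\ne0$, the jets $j(g+\varepsilon w)$ with $w=1+t^{\check\beta}$ and with $w=1$
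lie over the same point $(0,g(0)+\varepsilon)$.
Hence $L$ takes equal values at them, and $\ell(t^{\check\beta})=0$.
Together with Step~1 for $l=0$, this gives $L_{\omega_\beta}\equiv0$ for all $\beta\ne0$, which contradicts $r>0$.

Steps~1 and~2 show that $\kappa\leqslant\sco_LM$.

\medskip\noindent
\emph{Step 3. $\sco_LQ\leqslant\kappa$ for every admissible submodule~$Q$ of~$M$.}
If $Q$ does not contain~$\p_u$, it has a basis $Q_s=X_s+\theta^s\p_u$.
On a $Q$-invariant graph we have $\mathcal D_su=\theta^s$, and thus $\mathcal D_sF=Q_sF$ for every function $F(x,u)$.
Consequently,
\begin{equation}\label{EqOmegaOnQ}
\omega_\alpha=D_{p+1}^{\alpha_{p+1}}\cdots D_n^{\alpha_n}\big(Q_1^{\alpha_1}\cdots Q_p^{\alpha_p}u\big)
\quad\mbox{on}\quad\mathcal Q_{(r)}.
\end{equation}
The expression in parentheses is a function of $(x,u)$, so the right-hand side has order at most~$|\hat\alpha|$.
Therefore, near every common jet, $L$ agrees on~$\mathcal Q_{(r)}$ with a function of order at most~$\kappa$.

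The remaining submodules and jets are covered by continuity.
Let $Q=Q^\Phi$ be any admissible submodule and let $m$ be a point of its domain.
For small~$\varepsilon$ the submodule $Q^\varepsilon:=Q^{\Phi+\varepsilon u}$ is admissible near~$m$,
and the associated function~$\hat L^\varepsilon$, computed in the original coordinates,
is jointly smooth in its arguments and~$\varepsilon$.
For small $\varepsilon\ne0$ we have $\Phi_u(m)+\varepsilon\ne0$, i.e., $Q^\varepsilon$ does not contain~$\p_u$ at~$m$.
Then neither does a generic tangent hyperplane at~$m$ containing~$Q^\varepsilon$,
and so the common jets are dense among the jets of~$\mathcal Q^\varepsilon_{(r)}$ over~$m$.
By the previous paragraph, the derivatives of~$\hat L^\varepsilon$ with respect to the parametric derivatives of order greater than~$\kappa$
vanish at these common jets.
By continuity they vanish at all jets over~$m$, and also for $\varepsilon=0$.
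As $m$ is arbitrary, $\sco_LQ=\ord\hat L^0\leqslant\kappa$.
\end{proof}

\begin{remark}\label{RemTypeChange}
The equality $\xi^2=u$ was not used in proving Lemma~\ref{LemLagrange} or formula~\eqref{EqMain}.
For $p=1$ they hold with arbitrary functions $\xi^\iota(x,u)$,
and every two-dimensional module has the form~\eqref{EqNormalForm} with such functions near each point.
Thus \eqref{EqMain} also describes~$L$ near points at which $M$ passes from being involutive to being non-involutive.
\end{remark}

\section{Differential equations with weakly meta-singular modules}\label{SecEquations}

Consider the germ of an equation $\mathcal L$: $L=0$ at a jet $z^0\in\mathcal L$.
Assume that it is of maximal rank, ${\rm d}L\ne0$ on~$\mathcal L$,
and that its order $r>0$ is essential, i.e., cannot be lowered by a nonvanishing multiplier.
The weak co-orders $\wsco_{\mathcal L}Q$ and $\wsco_{\mathcal L}M$ and \emph{weakly meta-singular} modules
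are defined as in Definition~\ref{DefMetaSingular},
except that one only requires $L=\lambda\tilde L$ on~$\mathcal Q_{(r)}$ for a nonvanishing differential function~$\lambda$.

We consider modules~$M$ that are not contained in the tangent hyperplane of~$z^0$.
By Lemma~\ref{LemNormalForm}, this is exactly the condition for $z^0$ to be a common jet for some coordinates~\eqref{EqNormalForm}.
For a given~$M$ it fails only on a set of codimension $p+1\geqslant2$ in~$\mathrm J^r$, which is nowhere dense in~$\mathcal L$.

\begin{theorem}[{cf.\ \cite[Theorem~31]{BKP}}]\label{ThmEquations}
The equation~$\mathcal L$ has a $(p{+}1)$-dimensional weakly meta-singular module~$M$ of weak co-order~$k$
if and only if $0\leqslant k<r$ and, after a point transformation,
\begin{equation}\label{EqWeakForm}
L=\bar\lambda\,\bar L(x,\Omega_{r,k,p}),
\end{equation}
where the~$\omega_\alpha$ are as in Theorem~\ref{ThmFunctions},
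$\bar\lambda$ is a nonvanishing differential function of order at most~$r$,
and $k$ is the least possible value for these~$\omega_\alpha$.
In this case $\sco_{\bar L}M=k$.
\end{theorem}

\begin{proof}
As before, it is enough to consider the module~\eqref{EqNormalForm}.
If \eqref{EqWeakForm} holds, then $\wsco_{\mathcal L}M\leqslant\sco_{\bar L}M\leqslant k$ by~\eqref{EqMain}.
It remains to show that $\wsco_{\mathcal L}M=k\geqslant0$ implies~\eqref{EqWeakForm} and that $\wsco_{\mathcal L}M=-\infty$ is impossible.

Let $z=j(g)\in\mathcal L$.
On~$\mathcal Q^{g,w}_{(r)}$ we have $L=\lambda\tilde L$ with $\ord\tilde L\leqslant\wsco_{\mathcal L}M$, and we may assume $\lambda(z)=1$.
Since $\tilde L(z)=0$, the restrictions of~$L$ and~$\tilde L$ to~$\mathcal Q^{g,w}_{(r)}$ have the same differential at~$z$.
If $\wsco_{\mathcal L}M=k\geqslant0$, this gives $\ell(wy^{\hat\beta})=0$ for $|\hat\beta|>k$, as in Step~1.
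Hence $L_{\omega_\beta}=0$ on~$\mathcal L$ for these~$\beta$.
If $\wsco_{\mathcal L}M=-\infty$, the same holds with $k=0$.
In addition, the differential of $\tilde L(x^*)$ at~$z$ is that of~$L$ along~$\Gamma_g$ and so does not depend on~$w$.
As in Step~2, we get $\ell(t^{\check\beta})=0$ for $\check\beta\ne0$.
Hence $L_{\omega_\beta}=0$ on~$\mathcal L$ for all $\beta\ne0$.

In either case, choose one of the coordinates $(x,\omega_\alpha)$, say~$\zeta$, with $L_\zeta(z^0)\ne0$.
It is none of the above~$\omega_\beta$.
By the implicit function theorem and Hadamard's lemma, $L=\bar\lambda\,(\zeta-H)$,
where $\bar\lambda\ne0$ and $H$ is a function of the other coordinates.
As $H_{\omega_\beta}=-(L_{\omega_\beta}/L_\zeta)|_{\zeta=H}=0$, the function $\bar L=\zeta-H$ does not involve these~$\omega_\beta$.
In the first case this is~\eqref{EqWeakForm}.
In the second case $\ord\bar L\leqslant0$, which is impossible because the order $r>0$ is essential.
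\end{proof}

\end{document}
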